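\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\exP}{\mathrm{ex}_{\mathcal{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Planar Tur\'an Numbers of Cycles:\\ Lengths 8, 9, and 10}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\exP(n,C_\ell)$ be the maximum size of a $C_\ell$-free planar graph of
order $n$. Ghosh, Gy\H{o}ri, Martin, Paulos, and Xiao conjectured that
$\exP(n,C_\ell)\le\frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}$ when
$\ell\ge7$ and $n$ is large. This is known to be true for $\ell=7$ and false
for every $\ell\ge11$. We settle all remaining cases. The conjecture is true,
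and sharp infinitely often, for $\ell=8$ and $\ell=10$. It is false for
$\ell=9$, where we show that $\exP(n,C_9)=\lfloor(8n-13)/3\rfloor$ for every
$n\ge16$.
\end{abstract}

\section{Introduction}

Tur\'an-type problems ask how many edges force a given subgraph $H$.
Dowden~\cite{dowden} began their study in planar graphs. The answer for planar
graphs of order $n$ is given by the \emph{planar Tur\'an number} $\exP(n,H)$,
the most edges that such a graph can have while avoiding $H$. The central case
is that $H$ is a cycle. Euler's formula gives $\exP(n,C_3)=2n-4$, and Dowden
found sharp bounds for $C_4$ and $C_5$. Ghosh, Gy\H{o}ri, Martin, Paulos, and
Xiao~\cite{GGMPX} did the same for $C_6$, and they proposed the following.

\begin{conj}[\cite{GGMPX}]\label{main-conj}
If $\ell\ge7$ and $n$ is large, then
$\exP(n,C_\ell)\le\frac{3(\ell-1)}{\ell}n-\frac{6(\ell+1)}{\ell}$.
\end{conj}

Cranston, Lidick\'y, Liu, and Shantanam~\cite{CLLS} showed that this many edges
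are attained, for all $n$ in an infinite arithmetic progression, by
substituting triangulations of order $\ell-1$ into a planar graph of girth
$\ell+1$. Using non-Hamiltonian triangulations instead, they disproved the
conjecture for all $\ell\ge11$. Further constructions appear in~\cite{GVZ,LS},
and Shi, Walsh, and Yu~\cite{SWY} proved the upper bound
$3n-6-n/(4\ell^{\log_23})$ for large $n$. The case $\ell=7$ of the conjecture
was proved by Shi, Walsh, and Yu~\cite{SWY7} and by Gy\H{o}ri, Li, and
Zhou~\cite{GLZ}.

This leaves $\ell\in\{8,9,10\}$. The closest earlier result is due to Bai, Liu,
Nie, and Zhang~\cite{BLNZ}, who showed with the help of a computer that
$\exP(n,C_8)\le2.76(n-2)$; the conjectured coefficient is $2.625$. We resolve
all three cases, with a single argument that needs no computer.

\begin{thm}\label{main-thm}
\textup{(a)} For all sufficiently large $n$,
\[
\exP(n,C_8)\le\frac{21}{8}n-\frac{27}{4}
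\qquad\text{and}\qquad
\exP(n,C_{10})\le\frac{27}{10}n-\frac{33}{5}.
\]
Each bound holds with equality for infinitely many $n$.

\textup{(b)} For every $n\ge16$, we have
$\exP(n,C_9)=\left\lfloor\frac{8n-13}{3}\right\rfloor$.

\noindent
Hence Conjecture~\ref{main-conj} holds if and only if $\ell\in\{7,8,10\}$.
\end{thm}

Following~\cite{GGMPX}, we group the triangular faces into blocks. As
in~\cite{BLNZ}, nearby larger faces pay for the triangles. Unlike the proofs
for $C_6$ and $C_7$, ours does not list the possible blocks. Instead, we bound
the total number of triangles in all blocks that touch a given face.
Sections~\ref{edges-sec} and~\ref{patch-sec} show that too many triangles force
a cycle of length at least $\ell$, and Section~\ref{exact-sec} shortens this
cycle to length exactly $\ell$. Section~\ref{dis-sec} contains the discharging,
and Section~\ref{final-sec} finishes the proof.

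Throughout, $\ell\in\{8,9,10\}$ is fixed. A cycle is \emph{short} if its length
is less than $\ell$, and \emph{long} otherwise. We identify each face of a
2-connected plane graph with its boundary cycle, and we count $K_3$ as a
triangulation. For a graph $G$ with $n(G)$ vertices and $e(G)$ edges, let
$m(G):=3n(G)-6-e(G)$. If $G$ is plane and 2-connected, then
$m(G)=\sum_F(|F|-3)$, summed over all faces. If $Y$ is a connected subgraph,
then $xYy$ denotes an $x$--$y$ path whose interior is nonempty and lies in $Y$.

\section{Cycles through Prescribed Edges}\label{edges-sec}

In this section, $P$ is a 3-connected plane graph with $r$ vertices.

\begin{thm}[\cite{BJ}]\label{BJ-thm}
$P$ has a cycle of length at least $\min\{r,10\}$.
\end{thm}

Barnette and Jucovi\v{c} proved this for $r\le10$. The general case follows,
since every 3-connected graph other than $K_4$ has an edge whose contraction
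preserves 3-connectivity~\cite{tutte}.

We need similar results in which some edges are prescribed. A \emph{lobe} is a
component left by a 3-cut of $P$. Since $P$ has no $K_{3,3}$-minor, each 3-cut
leaves exactly two lobes.

\begin{lem}\label{angle-lem}
Let $avb$ be a path on a face of $P$, and let $C$ be a longest cycle containing
it. If $|C|\le7$ and $|C|<r$, then $|C|=r-1\ge6$. Further, there is a 4-set
$A\ni v$ such that the components of $P-A$ are lobes with distinct
neighborhoods, and one of the following holds.
\begin{enumerate}
\item[(i)] Both $a$ and $b$ lie in $A$. There are three lobes, of orders
$1,1,1$ or $2,1,1$, and none has neighborhood $\{a,v,b\}$.
\item[(ii)] Exactly one of $a,b$ lies in $A$, and there are four lobes, all of
order 1.
\end{enumerate}
\end{lem}

In particular, $|C|\ge\min\{r,6\}$. A lobe $Y$ and its three neighbors, made
pairwise adjacent, form a smaller 3-connected plane graph in which these
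neighbors bound a face. So the lemma implies that
\begin{equation}\label{lobe-eq}
\text{any two neighbors $x,y$ of $Y$ have a path $xYy$ with at least
$\min\{|Y|,3\}$ inner vertices.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{angle-lem}]
By induction on $r$, we may use~\eqref{lobe-eq}. Adding the edge $ab$ if
needed, we assume that $avb$ bounds a face. Let $Q:=C-v=q_0\cdots q_p$, so
$p\le5$. Call each component of $P-V(C)$ a \emph{part}. If a part has neighbors
$q_i$ and $q_j$ with $i<j$, then $j\ge i+2$, and no path internally disjoint
from $C$ joins $q_{i+1}$ to $q_{j+1}$, or $q_{i-1}$ to $q_{j-1}$. Otherwise we
could lengthen $C$.

We first find, possibly after reversing $Q$, a set $A=\{v,q_0,c,q_k\}$ with
$k\in\{4,5\}$ such that $P-A$ has three components that avoid $q_p$. Suppose
that, for some choice of $C$, a part $Y$ has three neighbors on $Q$. By symmetry
these are $q_0,q_2,q_k$ with $k\in\{4,5\}$. Take $c:=q_2$. By the previous
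paragraph, $Y$, $q_1$, $q_3$, and $q_5$ (if $k<p$) lie in different components
of $P-A$.

So suppose instead that, for every choice of $C$, each part is adjacent to $v$
and to exactly two vertices of $Q$. Fix a part $Y$, with neighbors $q_s$ and
$q_t$, where $s<t$. Let $I:=\{q_{s+1},\dots,q_{t-1}\}$. By planarity, every
neighbor of a vertex of $I$ lies on $Q$. Hence no $a$--$b$ path in $P-v$ meets
$Y$ and contains all of $V(Q)$ except at most one vertex of $I$. Indeed, such a
path either is longer than $Q$ or leaves a part with three neighbors on it. In
particular, $t\ge s+3$.

Since $\{q_s,q_t\}$ is not a cut, by symmetry there is an edge $q_iq_j$ with
$s<i<t<j$. For each such edge, the path
$q_0\cdots q_sYq_t\cdots q_iq_j\cdots q_p$ shows that $j\ge t+2$ or $i\ge s+3$.
Thus $s=0$ and $j=5$, and either $t=3$, or $t=4$ and $i=3$. In the latter case
$\{q_1,q_2\}$ is a lobe $Y'$ with neighbors $q_0,q_3,q_4$, and
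\eqref{lobe-eq} gives a path $q_0Yq_4Y'q_3q_5$ longer than $Q$. So $t=3$, and
$A:=\{v,q_0,q_3,q_5\}$ separates $Y$, $I$, and $q_4$.

If $k=p$, temporarily add a vertex in the face $avb$, adjacent to $a,v,b$. In
either case $P-A$ now has at least four components, each with at least three
neighbors in $A$. A bipartite planar graph with $4+z$ vertices has at most
$2z+4$ edges. So there are exactly four components, and they are lobes. Their
neighborhoods are distinct, since each 3-cut leaves only two lobes. The lobe
containing $q_p$ or the new vertex has neighbors $v,q_0,q_k$. Any two of the
other lobes lie on a $q_0$--$q_k$ path through $c$ that avoids $v$.
By~\eqref{lobe-eq}, their orders sum to at most $k-2$.

If $k=p$, this gives (i). If $k<p$, then the lobe containing $q_5$ has no other
vertex. Otherwise it contains a part adjacent to $q_5$, and hence not to $q_4$,
so the facial triangle $avb$ is a cut. This gives (ii). In both cases
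$|C|=r-1\ge6$.
\end{proof}

The graphs in Lemma~\ref{angle-lem} have many Hamilton cycles. Write
$A=\{v,x,y,c\}$, where $\{v,x,y\}$ equals $\{v,a,b\}$ in (i), and is the
neighborhood of the lobe $a$ or $b$ in (ii). The three lobes adjacent to $c$
are the \emph{main lobes}. Name them by their other two neighbors. The paths
\[
x\,Y_{xy}\,y\,Y_{vy}\,c\,Y_{vx}\,v
\qquad\text{and}\qquad
x\,Y_{vx}\,c\,Y_{xy}\,y\,Y_{vy}\,v
\]
extend to Hamilton cycles, by the edge $vx$ in (i) and through the fourth lobe
in (ii). We call these cycles, for both choices of $x$, \emph{standard}. Each
contains $av$ or $vb$. Each main lobe is crossed between every pair of its
neighbors by some standard cycle, and between two of these pairs even if $x$ is
fixed. Note also that every edge meeting a lobe of order at most 2 lies on a
path that spans the lobe and joins two of its neighbors.

Lemma~\ref{angle-lem} and the standard cycles give the following.

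\begin{cor}\label{edge-cor}
\textup{(a)} Any two consecutive edges of a face of $P$ lie on a cycle of
length at least $\min\{r,6\}$ and at least $\min\{r-1,8\}$.
\textup{(b)} Each edge lies on a cycle of length at least $\min\{r,7\}$.
\end{cor}

\begin{lem}\label{two-lem}
Let $C$ be a longest cycle through two edges $e,f$ of $P$. If $|C|\le5$ and
$|C|<r$, then $e$ and $f$ are adjacent, and their three ends form a 3-cut whose
lobes each have order at most $|C|-3$.
\end{lem}

\begin{proof}
Let $Y$ be a component of $P-V(C)$. Two consecutive vertices of $C$ that are
both adjacent to $Y$ must be the ends of $e$ or of $f$. So $Y$ has exactly
three neighbors, and $|C|\ge4$.

Suppose these neighbors are not consecutive. By symmetry $C=v_1\cdots v_5$,
they are $v_1,v_2,v_4$, and we have $e=v_1v_2$ and $f\in\{v_2v_3,v_3v_4\}$. The
other lobe of this 3-cut contains a $v_3$--$v_5$ path $R$. Now
$v_1v_2v_3Rv_5v_4Yv_1$ or $v_1v_2Yv_4v_3Rv_5v_1$ is a longer cycle through $e$
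and $f$. So the neighbors of every such $Y$ are the three ends of $e$ and $f$.
The two lobes are thus $Y$ and the rest of $C$, and $|Y|\le|C|-3$
by~\eqref{lobe-eq}.
\end{proof}

When $r=5$, we will also use that each edge lies in at most one 3-cut.
Otherwise the fifth vertex would have degree at most 2.

\section{Long Cycles in Patches}\label{patch-sec}

\begin{defn}
A \emph{patch} is a 2-connected plane graph in which some faces are designated
as \emph{tiles}, so that each edge lies on a tile and the tiles induce a
connected subgraph of the dual. The cycle rank of this subgraph is $\beta$. The
other faces are \emph{holes}. The \emph{area} $\alpha$ is the sum of $|T|-2$
over all tiles $T$, and the \emph{perimeter} $h$ is the total length of the
holes. A patch is \emph{admissible} if all tiles are triangles, except possibly
one, which has no chord.
\end{defn}

Holes are edge-disjoint. For a patch with $r$ vertices, counting edges and
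using Euler's formula give the following, with sums over all holes $K$:
\begin{equation}\label{count-eq}
h=\alpha+2-2\beta,\qquad
\alpha=2r-4-\sum(|K|-2),\qquad
\sum(|K|-1)\le r-1.
\end{equation}
A triangulation of order $\ell-1$ has area $2\ell-6$. We will show that, with
one exception, no admissible patch without a long cycle has more. First we
simplify the 2-cuts. A patch is \emph{tidy} if no tile has a chord and, for
each 2-cut $\{x,y\}$, there are exactly two components and $xy$ is an edge on
two tiles.

\begin{lem}\label{tidy-lem}
Every admissible patch can be made tidy by adding diagonals inside its
non-triangular tile (if any), each joining the vertices of a 2-cut. This
preserves the area, the holes, and the circumference.
\end{lem}

\begin{proof}
We maintain that no tile has a chord, and that two non-triangular tiles share
at most a vertex or an edge. Consider a 2-cut $\{x,y\}$. Its components, and
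the edge $xy$ if present, are arranged cyclically, with a face between each two
consecutive ones. Since the tiles are connected, at most one of these faces is
a hole.

Suppose a tile lies between two components. Then $xy$ is not an edge, and there
is only one such tile, so there are exactly two components. Split this tile by
adding $xy$. Any cycle through $xy$ avoids a component, and can be rerouted
through it. So the circumference does not change. When no such step remains,
the patch is tidy.
\end{proof}

We call the resulting patch a \emph{refinement}. Cutting a tidy patch along all
its 2-cuts gives a tree of \emph{pieces}, each a patch that is 3-connected or a
triangle. For a piece $P$, the rest of the patch consists of \emph{branches}.
These are tidy patches, glued to $P$ along distinct edges of holes of $P$. If an
edge $f$ of $P$ carries a branch, let $\alpha_f$ be the minimum of 7 and its
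area, and let the \emph{gain} of $f$ be
$\gamma(f):=\lceil(\alpha_f+1)/2\rceil$. So $\alpha_f\le2\gamma(f)-1$. For all
other edges, let $\alpha_f:=\gamma(f):=0$. The next lemma shows that routing a
cycle through the branch at $f$ lengthens it by at least $\gamma(f)$.

\begin{lem}\label{root-lem}
In a tidy patch of area $\alpha$, each edge $e$ of a hole lies on a cycle of
length at least $\min\{6,(\alpha+5)/2\}$.
\end{lem}

\begin{proof}
Let $P$ be the piece containing $e$, with $r$ vertices. By induction, the lemma
holds for its branches. If $r\ge6$, use Corollary~\ref{edge-cor}. If $r=3$, use
both other edges of $P$ and their branches. If $r=4$, then $P$ has area 3 and
at most two branches; use a Hamilton cycle through $e$ and an edge of largest
gain.

Let $r=5$. We may assume $\alpha\ge6$, and that no edge with a branch lies on a
Hamilton cycle of $P$ through $e$. By Lemma~\ref{two-lem}, all edges with
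branches lie in the unique 3-cut containing $e$. By
Corollary~\ref{edge-cor}(a), these edges and $e$ lie on different holes. So,
by~\eqref{count-eq}, $P$ has two holes, area 4, and a single branch. Its edge
has gain at least 2, and lies on a 4-cycle with $e$.
\end{proof}

\begin{defn}\label{exc-defn}
An admissible patch is \emph{exceptional} if $\ell=10$ and it has a refinement
of the following form. One piece has five vertices $w,x_1,\dots,x_4$, holes
$wx_1x_2$ and $wx_3x_4$, and exactly four branches, on the edges $wx_i$. Each
branch is a $K_4$ with three tiles, except that one may instead consist of two
triangles. Thus the patch has area 16 and two holes of length 5, or area 15 and
holes of lengths 5 and 6.
\end{defn}

\begin{lem}\label{area-lem}
An admissible patch with no long cycle has area at most $2\ell-6$ or is
exceptional.
\end{lem}

\begin{proof}
Let $L:=\ell-1$, and suppose the area is at least $2L-3$. Since exceptional
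patches have area at most 16, by deleting triangular tiles we may assume the
area is at most 17. Pass to a refinement, and choose a piece $P$ such that each
branch has at most half of the area. Let $r:=n(P)$ and $\delta:=L-r$. By
Theorem~\ref{BJ-thm}, $\delta\ge0$. The \emph{weight} of a cycle of $P$ is its
length plus the gains of its edges. By Lemma~\ref{root-lem}, every weight is at
most $L\le9$.

If two branches have area 8, then $P$ is a triangle of weight at least 11. So
at most one branch has area 8, and if one does, the total area is at least 16.
Hence the area of $P$ plus $\sum_f\alpha_f$ is at least $2L-3$. If $r=3$, this
gives $P$ weight more than $L$. So $P$ is 3-connected. For each hole $K$ of $P$,
let $\eps(K):=\sum_{f\in K}\alpha_f-(|K|-2)$. By~\eqref{count-eq},
\begin{equation}\label{excess-eq}
\sum_K\eps(K)\ge2\delta+1.
\end{equation}

Call $K$ \emph{positive} if $\eps(K)>0$, and call an edge \emph{big} if its
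gain is at least 2. Let $\sigma(K)$ be the largest total gain of two
consecutive edges of $K$. By Corollary~\ref{edge-cor}(a),
$\sigma(K)\le\delta+1$, and $\sigma(K)\le\delta$ if $r\le6$. If a positive hole
$K$ has at most one big edge, then
\begin{equation}\label{sigma-eq}
\eps(K)\le2\sigma(K)-2.
\end{equation}
To see this, note that either its largest gain is less than $\sigma(K)$, or the
two edges next to that edge have gain 0. Now suppose $K$ has two big edges.
They lie on no cycle of length 6 or more, so $r\le5$ by
Corollary~\ref{edge-cor}(a) and Lemma~\ref{two-lem}. If $|K|=3$, then its
smallest gain is at most 2, so $\eps(K)\le(2\delta-2)+3-1$. If $|K|=4$, then
its gains sum to at most $L-4$, so $\eps(K)\le2(L-4)-4$.

In every case $\eps(K)\le2\delta$. By~\eqref{excess-eq}, at least two holes are
positive, and $\delta\ge1$. Thus $5\le r\le8$.

\step{Case 1: $r=5$.}
By~\eqref{count-eq}, the holes are triangles $wx_1x_2$ and $wx_3x_4$, where
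$x_1x_2x_3x_4$ is a cycle. Suppose there are $N$ branches, with total gain
$\Gamma$. By~\eqref{excess-eq}, $2\Gamma\ge2\delta+3+N$. Any two gains sum to
at most $\delta+1$, so $N\ge3$. If $N=3$, then two of the three edges lie on
one hole, and the third lies in a 3-cut with at most one of them. So two of the
three pairs lie on Hamilton cycles, and $2\Gamma\le3\delta+1$. This is
impossible, since $\delta\le4$. Thus $N\ge4$ and $\Gamma\ge\delta+4$.

The Hamilton cycles $wx_3x_4x_1x_2$ and $wx_1x_2x_3x_4$ give
$\Gamma+\gamma(x_1x_2)+\gamma(x_3x_4)\le2\delta$. Hence $\delta=4$,
$\Gamma=8$, and the branches lie on the four edges $wx_i$. The gains of
consecutive edges at $w$ sum to at most 4, and hence to exactly 4. So opposite
edges have equal gains, with sum at most 5. Thus all four gains equal 2. Each
branch has area 2 or 3, and at most one has area 2. A branch of area 3 is a
$K_4$, since otherwise its hole is a 5-cycle and we get a 10-cycle. So the
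patch is exceptional.

\step{Case 2: $r=6$.}
There are exactly two holes $K,K'$, and each has $\eps\le2\delta-2$. So
$\delta=3$, and we may assume $\eps(K)=4$ and $\eps(K')\ge3$. Each hole has a
big edge. These two edges lie on a cycle of length at least 5, so both have
gain 2. Hence every edge of $K$ has positive gain, and $K'$ has consecutive
edges with gains 2 and 1.

Some Hamilton cycle $v_1\cdots v_6$ contains these two edges of $K'$, and no
such cycle contains an edge of $K$. So by symmetry $K=v_1v_3v_5$. Since $K$ and
$K'$ share at most one vertex, we may assume the two edges form the path
$v_2v_3v_4$. The faces $K$ and $K'$ prevent the edge $v_3v_6$, so $v_6$ is
adjacent to $v_2$ or $v_4$. Now $v_2v_3v_4v_5v_1v_6$ or $v_2v_3v_4v_6v_5v_1$ is
a Hamilton cycle through $v_2v_3v_4$ and the edge $v_5v_1$ of $K$, a
contradiction.

\step{Case 3: $r\in\{7,8\}$.}
We claim that no hole $K$ has consecutive edges $av,vb$ with positive gains
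that sum to $\delta+1$. Suppose it does. Then $avb$ lies on no Hamilton cycle,
so Lemma~\ref{angle-lem} applies. If $\delta=1$, consider all standard cycles.
If $\delta=2$, then $r=7$ and we may assume $\gamma(av)=2$; consider the
standard cycles with $x=a$. Each of these cycles reaches weight $L$ from its
edge on $K$ alone. Together they cover all edges that meet main lobes, so those
edges have gain 0. Each edge within $A$ that is not on $K$ can replace a main
lobe of order 1 in one of these cycles, so it is not big.

Let $K'$ be a positive hole other than $K$. In (ii), it avoids the fourth lobe,
since two of the three edges there lie on $K$. So $K'$ has no big edge. Being
positive, it has at most one edge of gain 0, and so it avoids the main lobes.
Thus $V(K')\subseteq A$. Adding a vertex in $K'$, and in (i) also a vertex in
$K$, gives five components with three neighbors each in $A$. This contradicts
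planarity, and proves the claim.

If $\delta=1$, then by the claim and~\eqref{sigma-eq} each positive hole has a
big edge. This contradicts Corollary~\ref{edge-cor}(b) if $r=7$, and
Lemma~\ref{two-lem} if $r=8$.

So $r=7$ and $\delta=2$. By Corollary~\ref{edge-cor}(b) and the claim, each
hole has $\sigma\le2$, and hence $\eps\le2$. So there are three positive holes,
all triangles, and two of them have $\eps=2$. Suppose one has gain 1 on all its
edges. Replace its branches by a vertex of degree 3 inside it. All weights
remain at most 9, and we are in the case $r=8$ with two positive holes, which
we have excluded. Thus two holes have big edges. By Lemma~\ref{two-lem}, these
edges form a path $xvy$ whose vertices separate two lobes of order 2. Every
edge meeting these lobes lies on a Hamilton cycle through $xv$ or $vy$, so it
has gain 0. Hence the third positive hole contains the edge $xy$. Now all edges
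of the separating triangle $xvy$ lie on holes, so the tiles are disconnected.
This is a contradiction.
\end{proof}

\section{From Long Cycles to Length Exactly \texorpdfstring{$\ell$}{l}}
\label{exact-sec}

Part (a) of the next lemma is standard, as is the idea of shrinking a cycle
across triangles; see~\cite{HS,SWY}. In (b) we must also cope with larger faces
on both sides of the cycle.

\begin{lem}\label{shrink-lem}
Let $H$ be a 2-connected plane graph.
\begin{enumerate}
\item[(a)] If all faces on one side of a cycle $C$ are triangles, then each
edge of $C$ lies on cycles of all lengths from 3 to $|C|$.
\item[(b)] Suppose $H$ has no $\ell$-cycle and no long face, and has $g$
non-triangular faces. Then $H$ has no long cycle, provided that one of the
following holds:
\begin{itemize}
\item $g\le3$;
\item $g=4$, and every edge lies on a triangular face or on one fixed 4-face;
\item $g\le5$, at most one face has length more than 4, and every edge lies on
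a triangular face.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
The chords inside a cycle cut its interior into \emph{cells}, which form a
tree.

(a) Fix an edge $e$ and a length $k$. On the triangulated side, choose a cycle
$C'$ through $e$ of length at least $k$ that encloses the fewest faces. Take a
leaf cell not containing $e$, or the only cell, and a triangle in it on an edge
of $C'-e$. Either its third vertex is off $C'$, or it is the whole cell. If
$|C'|>k$, then rerouting $C'$ across this triangle contradicts the choice of
$C'$.

(b) Suppose there is a long cycle. One of its sides contains either at most one
non-triangular face, or exactly two, $F$ and $K$, where $|F|=4$ and every edge
of $H$ lies on $F$ or on a triangular face. Within this side, choose a long
cycle $C$ that encloses the fewest faces. Since $|C|>\ell$, each enclosed
triangular face with an edge on $C$ is a cell bounded by two chords. So in a
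leaf cell, or in the only cell, all edges of $C$ lie on non-triangular faces.
No face is long, so both $F$ and $K$ exist and are inside $C$. If there is only
one cell, then $F$ meets $C$ in a path with one or two edges, and we can
reroute across $F$. Hence the cells form a path, with $F$ and $K$ in its two
ends, and all other cells are triangles. By minimality, each end cell has at
least three edges on $C$. So $F$ is a cell, and $|C|=\ell+1$.

Write
\[
C=y_0y_1\cdots y_d\,b_1\cdots b_\mu\,z'z\,a_\lambda\cdots a_1y_0,
\qquad a_0:=y_0,\quad b_0:=y_d,
\]
where $y_0\cdots y_d$ is the part of $C$ on the cell of $K$, and
$F=a_\lambda zz'b_\mu$. The chords inside $C$ have the form $a_ib_j$; they run
from $a_0b_0$ to $a_\lambda b_\mu$, with one index increasing by 1 at each
step. Since $d\ge3$, we have $\lambda+\mu=\ell-2-d\le5$. No chord of $C$, on
either side, skips exactly one vertex, since it would give an $\ell$-cycle.

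Each edge $y_iy_{i+1}$ lies on a triangular face outside $C$. Its third vertex,
or \emph{apex}, lies on the $(\ell-1)$-cycle that omits $z$ and $z'$; otherwise
we get an $\ell$-cycle. No apex lies on $y_0\cdots y_d$, since a triangle of
this kind with shortest span would have a chord that skips one vertex. Let $u$
and $u'$ be the apexes of $y_0y_1$ and $y_{d-1}y_d$. By planarity, $u$ comes no
later than $u'$ in the order $a_1,\dots,a_\lambda,b_\mu,\dots,b_1$. If $u=a_i$,
then $i\ge3$, and if $u'=b_j$, then $j\ge3$. These cannot both happen, since
$\lambda+\mu\le5$. So by symmetry $u=a_i$ and $u'=a_j$, where $3\le i\le j$.

Let $b_0a_0,\dots,b_0a_s$ be the inside chords at $b_0$. The edge $b_0a_j$ is
outside $C$, so $s<j$. Thus $\mu\in\{1,2\}$ and $j\le4$. If $s\ge j-2$, then
\[
z\,a_\lambda\cdots a_j\,y_{d-1}\cdots y_1\,a_0\cdots a_{j-2}\,b_0\cdots b_\mu\,z'z
\]
is an $\ell$-cycle. Otherwise $s\le1\le i-2$. Now either $a_{i-2}b_1$ is an
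edge, or $\mu=2$ and $a_{i-1}b_2$ is an edge. Call this edge $a_kb_{k'}$. Then
\[
z\,a_\lambda\cdots a_i\,y_1\cdots y_d\,a_0\cdots a_k\,b_{k'}\cdots b_\mu\,z'z
\]
is an $\ell$-cycle. Both outcomes are contradictions.
\end{proof}

For the rest of this section, $G$ is a 2-connected plane graph with no
$\ell$-cycle.

\begin{defn}
A \emph{block} $B$ of $G$ is a patch whose tiles form a maximal dual-connected
set of triangular faces. We write $t$ or $t(B)$ for its number of tiles. A face
or block is \emph{adjacent} to another if they share an edge. For a
non-triangular face $F$, let $N(F)$ be the patch formed by $F$ and all adjacent
blocks. A patch is \emph{bounded} if it has area at most $2\ell-6$ or is
exceptional.
\end{defn}

\begin{lem}\label{block-lem}
Every block of $G$ is bounded. For each short non-triangular face $F$ with no
chord, the following hold.
\begin{enumerate}
\item[(a)] If $|F|=4$ and $N(F)$ is not bounded, then $\ell=10$, some edge of
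$F$ lies on no triangular face, and each adjacent block has either $\beta=0$,
or $t=14$ and $h\ge12$.
\item[(b)] If some adjacent block has $\beta\ge\ell-7$ and $h\le13-|F|$, then
$N(F)$ is bounded.
\item[(c)] If $N(F)$ is exceptional, then $|F|\le6$. If also $|F|=4$, then no
block with $t\ge3$ shares more than one edge with $F$, and some adjacent block
has $t\ge3$ and $h\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ be a block or $N(F)$. Consider patches $S\subseteq N$ grown from a
triangle or from $F$, respectively, by adding one triangle at a time. Each step
changes the length of a hole by 1, fills a triangular hole, or splits a hole of
length $k$ into two holes of total length $k+1$. No hole has length $\ell$, so
all holes stay short.

It suffices to find one such $S$ with area at least $2\ell-5$ and no long
cycle. Indeed, $S$ is then exceptional, by Lemma~\ref{area-lem}. Adding a
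triangle to an exceptional patch leaves at most two non-triangular holes. By
Lemma~\ref{shrink-lem}(b), the new patch has no long cycle, so it is again
exceptional. Hence $N$ is exceptional.

If $S$ has area exactly $2\ell-5$, then its perimeter is
$2\ell-3-2\beta(S)\le17$. So it has at most four non-triangular holes, and if
it has four, then at most one is longer than 4. Thus
Lemma~\ref{shrink-lem}(b) applies to $S$ when $N$ is a block.

(a) When $|F|=4$, Lemma~\ref{shrink-lem}(b) applies to such an $S$ if its
perimeter is at most 15, or if each edge of $F$ lies on a triangle of $S$. So
$\ell=10$, some edge of $F$ is on no triangular face, and every $S$ of area 15
has $\beta=0$. Hence adjacent blocks with $t\le13$ have $\beta=0$. Those with
$t=14$ have $\beta\le2$, and so $h\ge12$. A block with $t\ge15$ is exceptional,
so it has $t-12$ disjoint dual cycles. Any 13 of its tiles contain one of
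these, so it is not adjacent to $F$.

(b) If the block together with $F$ has area at least $2\ell-5$, let this be
$S$. Otherwise extend it to a patch $S$ of area $2\ell-5$; if we cannot, then
$N(F)$ is bounded. In both cases $S$ has perimeter at most 11, and so at most
three non-triangular faces. Again Lemma~\ref{shrink-lem}(b) applies.

(c) In the refinement, $F$ is divided along 2-cuts, so its parts lie in
distinct pieces. A tile of the 5-vertex piece is a triangle with at most two
branches, or a 4-face with none. Thus $F$ has area at most 4. Now let $|F|=4$.
If a block shares two edges with $F$, then a part of $F$ lies on a dual cycle,
and so in a branch $K_4$. The edge of attachment of this branch is the diagonal
of $F$, and the block consists of the other two tiles of the branch. Finally,
one of the triangles $wx_2x_3$ and $wx_4x_1$, together with its two branches,
contains no part of $F$. These tiles lie in a block with $t\ge6$ and $h\ge4$.
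\end{proof}

\begin{cor}\label{near-cor}
If $m(G)\le1$, then either $n(G)\le\ell-1$, or $\ell\ge9$ and $n(G)=\ell$ and
$G$ consists of two triangulations glued along an edge.
\end{cor}

\begin{proof}
By Lemma~\ref{shrink-lem}(b), $G$ has no long cycle. If $G$ has no 2-cut, apply
Theorem~\ref{BJ-thm}. Otherwise $G$ consists of two triangulations glued along
an edge. Its $2n(G)-6$ triangular faces form a block with one hole, so
$n(G)\le\ell$. If $n(G)=8$, then $G$ is Hamiltonian by
Corollary~\ref{edge-cor}(b).
\end{proof}

\section{Discharging}\label{dis-sec}

We measure a graph $G$ by
\[
\omega(G):=\ell\,(e(G)-1)-3(\ell-1)(n(G)-2)=3(n(G)-2)-\ell\,(m(G)+1).
\]
The bound in Conjecture~\ref{main-conj} says that $\omega(G)\le-\ell-12$.

Lemma~\ref{block-lem} does not apply to faces with chords, so we must take care
with 2-cuts. Let $\{x,y\}$ be a 2-cut of a 2-connected plane graph $G$ with no
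$\ell$-cycle, and let $Y$ be a component of $G-\{x,y\}$. Let $G_Y$ be the graph
induced by $Y\cup\{x,y\}$, with $xy$ added if it is absent. If $G_Y$ is a
triangulation, then $Y$ is a \emph{page}. A page is \emph{heavy} if
$3|Y|>\ell$, that is, if $\omega(G_Y)>0$. It is \emph{clamped} if
$xy\notin E(G)$ and the two faces that contain $x$, $y$, and a vertex of $Y$
are 4-faces.

For a page $Y$, let $p=p(Y)$ be the length of a longest path $xYy$. By
Lemma~\ref{shrink-lem}(a), all lengths from 2 to $p$ occur. So, with
$q:=\ell-1-p$,
\begin{equation}\label{gap-eq}
\text{every $x$--$y$ path in $G-Y$ has length at most $q$ or at least $\ell-1$.}
\end{equation}
By Corollary~\ref{edge-cor}, $|Y|=p-1$ if $p\le5$, and $|Y|\le6$ if $p=6$. In
particular, heavy pages have $2p\ge\ell$. If $xy\in E(G)$, then $|Y|\le\ell-3$
by Corollary~\ref{near-cor}. The same holds if $Y$ is clamped, by
Lemmas~\ref{area-lem} and~\ref{shrink-lem}(b), since the triangles at $Y$ and
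one of its 4-faces form a patch with area $2|Y|$ and a single hole, of
length~4. The following table lists all possibilities for a heavy page of one of
these two kinds with $q\ge2$. Here $\theta:=2\ell-6(q-1)$, and the last row is
explained below.
\begin{equation}\label{table}
\begin{array}{r|cc|cc|ccc}
\ell&8&8&9&9&10&10&10\\
p&4&5&5&6&5&6&7\\ \hline
q&3&2&3&2&4&3&2\\
|Y|\le&3&4&4&6&4&6&7\\
\theta&4&10&6&12&2&8&14\\
\text{final charge}\ge&4&10&8&6&3&5&8
\end{array}
\end{equation}
In every column $3|Y|\le\ell+\theta$, with equality only if $\ell=10$.

\begin{defn}
A 2-connected plane graph $G$ with no $\ell$-cycle is \emph{reduced} if
$n(G)\ge\ell+2$ and the following hold.
\begin{enumerate}
\item[(R1)] If the ends of an edge form a 2-cut, then it leaves exactly two
components, and one is a heavy page.
\item[(R2)] Every clamped page is heavy.
\end{enumerate}
\end{defn}

\begin{thm}\label{reduced-thm}
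If $G$ is reduced, then $\omega(G)<0$. If also $n(G)$ is sufficiently large,
then $\omega(G)\le-\ell-12$.
\end{thm}

\begin{proof}
Give each face of length $k$ the charge
\[
(2\ell-3)k-6(\ell-1)=:ku_k.
\]
By Euler's formula, the total is $-2\omega(G)-2\ell$. We must show that it
exceeds $-2\ell$, and is at least 24 if $G$ is large. Faces of lengths 3, 4,
and 5 have charges $-3$, $2\ell-6$, and $4\ell-9$. The numbers $u_k$ increase
with $k$, and they satisfy $u_5>\ell-4$, $u_5\ge4.6$, and $u_{\ell-1}=2\ell-9$.

\step{Step 1: regions around heavy pages.}
Let $Y$ be a heavy page that is clamped or has $xy\in E(G)$. In the subgraph of
the dual induced by the faces of length at most $p(Y)+1$, let $R(Y)$ be the
component containing the triangles at $Y$. Any two such sets are nested or
disjoint. Among those containing a non-triangular face, call the maximal ones
\emph{regions}. By (R1) and~\eqref{gap-eq}, a short face with a chord runs
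along a heavy page and has length at most $q+2\le p+1$. So every short face
outside the regions has no chord.

Fix a region $R=R(Y)$, and let $H$ be the patch whose tiles are the faces in
$R$. We claim that each edge of $H-Y$ lies on an $x$--$y$ path of length at
most $q$ in $H-Y$. For edges on tiles that meet $Y$, this follows
from~\eqref{gap-eq}. Suppose that a tile $F$ avoids $Y$ and shares an edge with
such a path. Between the first and last vertices of the path on $F$, substitute
either arc of $F$. Each new path has length at most $q+|F|-2\le\ell-2$, and
hence at most $q$. Since $R$ is connected, the claim follows. As $R$ has a
non-triangular face, $q\ge2$, so the table~\eqref{table} applies.

In fact, every $x$--$y$ path in $H-Y$ has length at most $q$. Otherwise let
$v_0\cdots v_k$ be a shortest counterexample, so $k\ge\ell-1\ge2q+1$. Since
$q\le4$, the claim shows that $v_q$ or $v_{q+1}$ is adjacent in $H$ to $x$ or
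$y$. Using this edge gives a shorter counterexample.

Let $Z$ be a component of $H-Y-\{x,y\}$, incident with $3|Z|-d$ edges of $H$.
Planarity gives $d\ge1$. We show that
\begin{equation}\label{Z-eq}
|Z|\le1+(q-2)d,
\end{equation}
by induction, using only planarity, 2-connectivity, and the bound $q$ on the
paths $xZy$. If $H_Z$ has no 2-cut, then $|Z|\le q-1$ by
Corollary~\ref{edge-cor}(b). Otherwise choose a 2-cut $\{x',y'\}$ of $H_Z$ and
a component $Z'$ avoiding $x$ and $y$, with $Z'$ minimal. Paths $x'Z'y'$ have
length at most $q-1$, so in the same way $|Z'|\le q-2$. Replacing $Z'$ by the
edge $x'y'$ lowers $d$ by at least 1, and \eqref{Z-eq} follows.

Suppose there are $z$ such components, and let $m:=m(H)$. Their values of $d$
sum to $m$ if $xy\in E(H)$, and to $m-1$ otherwise. Charge all faces of $H$,
including its holes, by the formula above. By~\eqref{Z-eq}, their total charge
is
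\begin{equation}\label{H-eq}
2\ell m-6(n(H)-2)\ge(\theta+6)m-6z-6|Y|.
\end{equation}
Note that $m$ tends to infinity with $n(H)$.

Suppose that $R$ contains every face of $G$. Then $m\ge2$ by
Corollary~\ref{near-cor}, and $z\le m-1$, using (R1) if $xy\in E(G)$. So the
total charge is at least $\theta m+6-6|Y|$. This exceeds $-2\ell$ and tends to
infinity with $n(G)$, so we are done.

Hence we assume $H$ has a hole. A face outside $R$ and adjacent to it has
length at least $p+2$, and by maximality it lies in no region. By rule (D4)
below, $R$ will receive at least $u_{p+2}$ across each edge of each hole. For a
hole of length $k$, this exceeds the charge counted in~\eqref{H-eq} by
\[
\eta_k:=6(\ell-1)\Bigl(1-\frac{k}{p+2}\Bigr).
\]
Let $H$ have $g$ non-triangular faces. Then $z\le g$, and
$m=g+\sum_K\max\{|K|-4,0\}$, summed over its faces. In every column
of~\eqref{table}, $\theta+6>6(\ell-1)/(p+2)$. So the final charge of $R$ is at
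least
\[
\theta g-6|Y|+\sum_{\text{holes }K}\eta_{\min\{|K|,4\}}
\ \ge\ \min\{\theta+\eta_3,\ 2\theta+\eta_4\}-6|Y|.
\]
Here we used that $R$ contains a non-triangular face. This gives the last row
of~\eqref{table}. Thus every region ends with positive charge. The same
estimate shows that this charge tends to infinity with $m$, and so with $n(H)$.

\step{Step 2: the rules.}
From now on, all faces and blocks lie outside the regions. A face $F$ is
\emph{rich} if $4\le|F|\le\lceil\ell/2\rceil+1$ and $N(F)$ is bounded. A 4-face
that is not rich is \emph{poor}. Neither kind is adjacent to a region. A block
is \emph{full} if $h=3$ and $t=2\ell-7$, so it is a triangulation of order
$\ell-1$. No exceptional patch contains a full block. So, by
Lemma~\ref{block-lem}(b), all faces adjacent to a full block are long.
\begin{enumerate}
\item[(D1)] A rich 4-face sends $t(B)$ to each adjacent block $B$. It adds a
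\emph{bonus} of 2 if they share at least three edges, or if they share two
edges and $t(B)>\ell-4$.
\item[(D2)] Every other rich face sends $7t(B)/3$ to each adjacent block $B$.
\item[(D3)] A poor face sends $14/3$ across each edge that it shares with a
block.
\item[(D4)] Every other face of length $k\ge5$ sends $u_{\min\{k,\ell-1\}}$
across each edge that it shares with a block or a region.
\item[(D5)] Each long face puts 12 in a common pot. A full block takes a
further 6 from the face sharing two of its edges, if there is one, and
otherwise from the pot.
\end{enumerate}

We check that no non-triangular face overspends. A block that gets a bonus from
$F$ has $t\ge3$, since $F$ has no chord. By Lemma~\ref{block-lem}(c), $N(F)$ is
then not exceptional. If $N(F)$ is not exceptional, a rich 4-face $F$ pays for
at most $2\ell-8$ triangles, and so it pays at most one bonus. If $N(F)$ is
exceptional, then $F$ pays at most $14=2\ell-6$. In (D2), there are at most
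$2\ell-9$ triangles, or 13 if $\ell=10$, so the payment is less than $4\ell-9$.
A poor face pays at most 14, which is its charge, by Lemma~\ref{block-lem}(a).

Suppose a long face of length $k$ shares two edges with each of $s$ full
blocks. Their third edges can shorten its boundary one step at a time, so
$k-s\ge\ell+1$. After (D4) it retains at least $6(k-\ell+1)\ge6s+12$, as
needed. If there are $f\ge2$ long faces, then by planarity at most $2f-4$ full
blocks are adjacent to three of them. So the pot retains at least 24. If
$f\le1$, then there are no full blocks.

\step{Step 3: the blocks.}
We show that each block $B$ receives at least $3t$. Further, it receives more,
unless it is adjacent to a long face, or it is adjacent only to rich 4-faces
and gets no bonus. A full block receives $3(2\ell-9)+6=3t$, so assume $B$ is
not full. In this step, ``edges'' of $B$ are its $h$ edges on holes.

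At least two edges of $B$ lie off any given rich face $F$. Indeed, a single
such edge would be a chord of $F$. If there were none, then $N(F)$ would
contain all faces of $G$, and have area $2n(G)-4\ge2\ell$. Now suppose $B$ is
paid by (D2). Then $t\le13$, and $B$ needs a further $2t/3<9$. It gets at least
$t$ from a second rich face, or at least $9.2$ across two edges. So assume (D2)
does not apply.

Suppose $B$ is adjacent to $\mu$ rich 4-faces, along $a$ edges in all, and let
$h':=h-a$. If $\mu\ge3$, we are done, so assume $\mu\le2$. We claim that
$h'\ge3-\mu$. The only case to exclude is $\mu=2$ and $h'=0$. Since
$t+4<2\ell\le2n(G)-4$, the block and these two faces do not exhaust the faces
of $G$. So $B$ has one hole, consisting of a path on each of the two faces,
with common ends $x,y$. If $xy$ were an edge, it would lie on both faces, as
they have no chords, and $G$ would have no further face. So $xy\notin E(G)$,
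both paths have length 2, and $B-\{x,y\}$ is a clamped page. By (R2), $B$ lies
in a region. This proves the claim.

The patch formed by $B$ and its rich 4-faces now has perimeter at least 3, so
\begin{equation}\label{a-eq}
a\le\min\{4\mu,\ h'+4\mu-3\}.
\end{equation}
The other $h'$ edges must bring $(3-\mu)t$, less any bonuses.

\smallskip
\emph{Case 1: $\beta=0$, or $\beta\le\ell-8$ and $B$ is adjacent to no poor
face.} Here $\beta\le2$, each of the $h'$ edges brings more than $\beta+4$, and
$t=h'+a-2+2\beta$. We check that the amount needed is at most $h'(\beta+4)$.
If $\mu=0$, it is $3h'-6+6\beta$, where $h'\ge3$. If $\mu=1$ and $h'\ge3$, it
is at most $2h'+4+4\beta$. If $\mu=1$ and $h'=2$, then $a\le3$, with a bonus
when $a=3$, so it is at most $4+4\beta$. If $\mu=2$ and $h'\ge2$, it is at most
$2h'+3+2\beta$. Each of these is small enough.

Finally, let $\mu=2$ and $h'=1$, so $a\le6$. We need bonuses totalling
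$a+\beta-5$. This is positive only if $a\ge5$, or $a=4$ and $t=7$; then $B$ gets
a bonus. It exceeds 2 only if $a=6$ and $t=9$; then $B$ gets two bonuses.

\smallskip
\emph{Case 2: $B$ is exceptional, or $t=14$ and $h\ge12$.} Here $\ell=10$. An
exceptional block is adjacent to no 4-face, by Lemma~\ref{block-lem}(a), so it
receives at least $10u_5=62>48$. If $t=14$, then each adjacent rich 4-face
shares just one edge with $B$, by Lemma~\ref{block-lem}(c). So $B$ receives at
least $12\cdot14/3>42$.

\smallskip
\emph{Case 3: all other blocks.} By Lemma~\ref{block-lem}, $B$ has
$\beta\ge\ell-7$ and $3\le t\le2\ell-6$, and it is adjacent to no poor face.
Let $F$ be an adjacent short face of length $k$ that is not rich. If
$h\le13-k$, then $N(F)$ is bounded by Lemma~\ref{block-lem}(b). In that case
$k\ge\lceil\ell/2\rceil+2$, so $N(F)$ is not exceptional, and
$t\le2\ell-4-k\le u_k$. Thus
\begin{equation}\label{good-eq}
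u_k\ge t\quad\text{or}\quad h\ge14-k.
\end{equation}
When $h\le13-k$, we have $u_k=t$ only if $t=6$. Recall also that
$t\equiv h\pmod2$.

First suppose no rich 4-face shares more than one edge with $B$. We show that
each edge brings at least $3t/h$. An edge on a rich face brings $t$. An edge on
any other short face brings more than $3t/h$, by~\eqref{good-eq} and because
$(14-k)u_k>6\ell-18$ for $5\le k<\ell$. An edge on a long face brings
$2\ell-9$. If $h=3$, this is at least $t$, as $B$ is not full. If $h\ge4$, then
$h(2\ell-9)\ge6\ell-18$, unless $\ell=8$ and $h=4$. In that case $t\le8$ by
Corollary~\ref{near-cor}, which suffices.

Now suppose some rich 4-face shares at least two edges with $B$. By
Lemma~\ref{block-lem}(c), $t\le2\ell-8$. If $t\le\ell-4$ or $h'\ge2(3-\mu)$, we
are done, since $u_5>\ell-4$. So $B$ gets a bonus, $t\ge5$, and $(\mu,h')$ is
$(2,1)$, $(1,3)$, or $(1,2)$. By~\eqref{a-eq}, $h\le7$, and $h\le5$ in the last
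case. An edge on a long face brings at least $t-1$. An edge on a short face
that is not rich brings more than $t-2$, and at least $t$ if $h\le5$. This
follows from~\eqref{good-eq} and parity: we have $u_7>2\ell-11$; we have
$u_8>2\ell-10$ if $\ell\ge9$; and we have $u_9=11$ if $\ell=10$. The amounts
needed in the three cases are $t-2$, $2t-2$, and $2t-2$, so we are done.

\step{Step 4: the total.}
All final charges are nonnegative, so $\omega(G)\le-\ell<0$. Suppose the total
is less than 24. We show that $n(G)$ is bounded. There is at most one long
face, and its length is at most $\ell+2$. Final charges are multiples of
$1/2520$, so only boundedly many faces, blocks, and regions have positive
charge. Call these, and the long face, \emph{marked}. By Step 1, each region is
marked and has bounded size. Since the dual has bounded degree, it suffices to
show that everything lies within bounded dual distance of something marked.

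An unmarked non-triangular face is adjacent to a block or a region. By Step 3,
an unmarked block is adjacent to the long face or to a rich 4-face $F$. If
$N(F)$ is not exceptional, then either $F$ is marked or it pays a bonus; a
block with a bonus is marked or is adjacent to the long face. If $N(F)$ is
exceptional, then $F$ is adjacent to a block with $t\ge3$ and $h\ge4$. Unless
this block is marked or adjacent to the long face, its edges lie on just three
rich 4-faces. One of these, $F'$, shares two or more edges with it. By
Lemma~\ref{block-lem}(c), $N(F')$ is not exceptional, so the previous case
applies to $F'$.
\end{proof}

\section{Settling the Conjecture, and the Next Two Lengths}\label{final-sec}

It remains to pass from reduced graphs to all graphs. If the ends of an edge
$xy$ form a 2-cut of $G$, then, summing over the components $Y$ of $G-\{x,y\}$,
\begin{equation}\label{add-eq}
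\omega(G)=\sum_Y\omega(G_Y)
\qquad\text{and}\qquad
m(G)+1=\sum_Y(m(G_Y)+1).
\end{equation}

\begin{defn}
A 2-connected planar graph $G$ with no $\ell$-cycle is \emph{dense} if
$\omega(G)>0$, or if $\omega(G)=0$ and $\ell\ne9$. A dense graph is
\emph{basic} if $m(G)\le1$, or if $\ell=10$ and $n(G)=12$ and $G$ consists of
three triangulations glued along edges. In the second case $m(G)=2$ and
$\omega(G)=0$.
\end{defn}

Note that a page $Y$ is heavy precisely when $\omega(G_Y)$ meets the numerical
condition for being dense.

\begin{lem}\label{replace-lem}
Let $G$ be a 2-connected planar graph with no $\ell$-cycle. In the setting
of~\eqref{add-eq}, suppose $G_Y$ is basic and is not a triangulation. Let
$k:=6$ if $m(G_Y)=1$, and $k:=5$ otherwise. Then there are paths $xYy$ of all
lengths from 2 to $k$. Replacing $Y$ by a page with $k-1$ vertices creates no
$\ell$-cycle, decreases $n(G)$, and increases $\omega(G)$.
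\end{lem}

\begin{proof}
Suppose $m(G_Y)=1$, so $n(G_Y)\ge8$. Every cycle of $G_Y$ has only triangles on
one side. By Lemma~\ref{shrink-lem}(a), we just need a cycle of length at least
7 through $xy$. If $G_Y$ is 3-connected, use Corollary~\ref{edge-cor}(b).
Otherwise $G_Y$ consists of a triangulation $T$ containing $xy$, and a page
$Y'$ on another edge $f$ of $T$. If $n(T)\ge7$, use the corollary again. If
$n(T)\le6$, then by Lemma~\ref{two-lem} some cycle of $T$ through $xy$ and $f$
misses at most one vertex. The page lengthens it by at least $\min\{|Y'|,5\}$,
which is enough.

If $G_Y$ consists of three triangulations, then one has at least 6 vertices.
So $xy$ lies on a cycle of length at least 6. Applying
Lemma~\ref{shrink-lem}(a) in each triangulation, starting farthest from $xy$,
gives all shorter lengths.

The new page supplies only path lengths that $Y$ supplied, and its own cycles
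have length at most 7. For $k=6$, its value of $\omega$ is
$15-\ell>\ell-6\ge\omega(G_Y)$, by Corollary~\ref{near-cor}. For $k=5$, it is
$2>0$.
\end{proof}

\begin{lem}\label{basic-lem}
Every dense graph is basic.
\end{lem}

\begin{proof}
Let $G$ be a smallest counterexample. Then $m(G)\ge2$, so $n(G)\ge\ell+2$. We
show that $G$ is reduced, which contradicts Theorem~\ref{reduced-thm}.

Suppose the ends of an edge form a 2-cut. By~\eqref{add-eq}, some $G_Y$ is
dense, and every such $G_Y$ is basic. Suppose one of them is not a
triangulation. Lemma~\ref{replace-lem} gives a smaller graph with $\omega>0$,
which must have $m\le1$. So there is just one other component $Y'$, and it is a
page. If $m(G_Y)=1$, then $p(Y')\le\ell-7$, so
$\omega(G)\le(\ell-6)+3(\ell-8)-\ell\le0$. Equality needs $\ell=10$ and
$n(G_Y)=10$, and then $G$ is basic by Corollary~\ref{near-cor}. If $m(G_Y)=2$,
then $|Y'|\le3$ and $\omega(G)<0$. Both cases are contradictions.

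So each $Y$ with $G_Y$ dense is a heavy page. There is only one, since two would
give an $\ell$-cycle. Suppose there are at least two other components. Deleting
any one of them leaves a graph with $\omega>0$, and so with $m\le1$. Hence
there are exactly two, and both are pages. By~\eqref{gap-eq}, each has at most
$q-1$ vertices. Thus $\omega(G)\le3|Y|-\ell-\theta\le0$. Equality needs
$\ell=10$, and then $G$ is basic. This proves (R1).

Now suppose $Y$ is a clamped page that is not heavy. Then $m(G-Y)=m(G)-1$ and
$\omega(G-Y)=\omega(G)+\ell-3|Y|>0$. The graph $G-Y$ is 2-connected or is a
path on three vertices, so $m(G)=2$. Hence the two 4-faces at $Y$ are the only
non-triangular faces, and $G$ has no long cycle. All faces but one of these
4-faces form an admissible patch with one hole and area $2n(G)-6>2\ell-6$. This
contradicts Lemma~\ref{area-lem}, and proves (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
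Let $G$ be an $n$-vertex planar graph with no $\ell$-cycle. Joining components
by cut-edges increases $\omega$, so assume $G$ is connected. Let
$G_1,\dots,G_s$ be its maximal 2-connected subgraphs and its cut-edges. Then
\begin{equation}\label{cut-eq}
\omega(G)=\sum_i\omega(G_i)-(2\ell-3)(s-1).
\end{equation}
By Lemma~\ref{basic-lem} and Corollary~\ref{near-cor}, every $G_i$ has
$\omega(G_i)\le2\ell-9$. Further, $\omega(G_i)\le\ell-6$ if $n(G_i)\ge\ell$,
and $\omega(G_i)\le0$ if $n(G_i)>\ell$. Considering $s=1$, $s=2$, and $s\ge3$
in turn, we get
\begin{equation}\label{all-eq}
\omega(G)\le0\quad\text{whenever } n\ge2\ell-2.
\end{equation}

(b) For $\ell=9$, this says that $e(G)\le(8n-13)/3$ when $n\ge16$. For the
lower bound, divide $n-2$ vertices into $\lceil(n-2)/3\rceil$ paths with at
most three vertices each, and join them all to both ends of an edge $xy$. This
graph is planar. Each cycle meets at most two of the paths, so it has length at
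most 8. The number of edges is
$1+3(n-2)-\lceil(n-2)/3\rceil=\lfloor(8n-13)/3\rfloor$. (Gluing triangulations
along a common edge is the construction used in~\cite{GVZ,LSS}.)

(a) Let $\ell\in\{8,10\}$. Graphs that attain the bounds are constructed
in~\cite{CLLS}. Suppose that arbitrarily large $C_\ell$-free planar graphs have
$\omega>-\ell-12$. By~\eqref{all-eq}, there is a largest integer $\omega^*$
that is the value of $\omega$ for arbitrarily large such graphs, and
$\omega^*>-\ell-12$. Those with $\omega>\omega^*$ have bounded order. Choose $G$
with $\omega(G)=\omega^*$ and with $n$ much larger than this bound.

Clearly $G$ is connected. By~\eqref{cut-eq},
$\omega(G)\le\omega(G_i)-6(s-1)$ for every $i$. So $s$ is bounded, and the
largest $G_i$ shows that $s=1$. If a clamped page is not heavy, then deleting
it increases $\omega$, since $3\nmid\ell$. So (R2) holds. Now suppose the ends
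of an edge form a 2-cut. By Lemmas~\ref{replace-lem} and~\ref{basic-lem}, each
component $Y$ with $\omega(G_Y)\ge0$ is a heavy page, so there is at most one.
There is also at most one component with $\omega(G_Y)<0$, since otherwise
deleting the smaller of two increases $\omega$ and keeps half of the vertices.
So (R1) holds. Thus $G$ is reduced, which contradicts
Theorem~\ref{reduced-thm}.
\end{proof}

The hypothesis $n\ge16$ in Theorem~\ref{main-thm}(b) is best possible: two
triangulations of order 8 with one common vertex have 15 vertices and 36 edges.
For $\ell\in\{8,10\}$, the graphs in~\cite{CLLS} exist for all $n$ in an
arithmetic progression. So Theorem~\ref{main-thm}(a) gives $\exP(n,C_\ell)$
exactly for all large $n$ in this progression, and up to an additive constant
for all other $n$.

Cranston et al.~\cite{CLLS} also conjectured that their construction is
extremal whenever it uses a largest triangulation with no $\ell$-cycle. For
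large $n$, Theorem~\ref{main-thm} confirms this when $\ell\in\{8,10\}$, and
refutes it when $\ell=9$. When $\ell\in\{11,12\}$, their construction is
slightly denser than the graphs formed from pages of order 4 on a common edge,
which have $11n/4+O(1)$ edges. We expect that it is optimal for these two
lengths.

\begin{conj}
We have $\exP(n,C_{11})=\frac{135}{49}n+O(1)$ and
$\exP(n,C_{12})=\frac{330}{119}n+O(1)$.
\end{conj}

\end{document}
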